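\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main_thm}{Random Isometry Theorem~\ref{thm:random}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}

\begin{document}

\title{Random isometries of free groups by trading handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Walker showed that a random homomorphism between free groups
preserves stable commutator length. We give a short proof. A surface bounding
the image of a chain can be made to bound the chain itself, at the price of
some number $m$ of holes. Small cancellation provides $m/2$ handles that can be
discarded, and this pays for joining the holes in pairs. The argument shows
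that commutator length is preserved too.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Commutator length}

An element $g$ of the commutator subgroup $G'$ of a group $G$ is a product of
commutators, and its {\em commutator length} $\cl(g)$ counts how many are
needed. The growth rate $\scl(g)=\lim_{p\to\infty}\cl(g^p)/p$ is its
{\em stable commutator length}. Both functions make sense for homologically
trivial sums of elements, called {\em chains}, and $\scl$ gives a pseudo-norm on
a real vector space $B_1^H(G)$ spanned by the chains (see
\S~\ref{sub:surfaces}). Neither function can increase under a homomorphism. A
homomorphism that preserves $\scl$ on all of $B_1^H(G)$ is {\em isometric}.

\subsection{Random isometries}

Let $F_k$ and $F_l$ be free groups of ranks $k\ge 1$ and $l\ge 2$, with fixed
bases. To choose a {\em random homomorphism of length $n$} from $F_k$ to $F_l$,
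pick the images of the generators independently and uniformly among the reduced
words of length at most $n$. The Random Isometry Theorem of Calegari--Walker
(\cite{CW}, Thm.~3.16) says that the result is isometric, except with
probability exponentially small in $n$. We prove it in the following form.

\begin{main_thm}
Let $1<C<(2l-1)^{1/30}$. With probability $1-O(C^{-n})$, a random homomorphism
$\varphi:F_k\to F_l$ of length $n$ is isometric, and preserves the commutator
length of every chain.
\end{main_thm}

Calegari and Walker expected their method to apply to $\cl$ as well, but did not
carry this out. They point out that earlier work of Bestvina--Feighn \cite{BF}
gives the statement about $\cl$ for one element at a time, with constants that
depend on the element. Other isometric embeddings have since been found by Chen
\cite{Chen} for free products and by Marchand \cite{Marchand} for subsurfaces.
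The paper \cite{CW} also contains a separate theorem on random fatgraphs, which
we do not treat.

\subsection{Trading handles}

Suppose that $\varphi(\Gamma)$ bounds a surface of genus $h$. Then in $F_k*F_l$
the chain $\Gamma$ itself bounds a surface of genus $h$, if we allow extra
boundary components, or {\em holes}, labeled by the words $\varphi(x)x^{-1}$.
Take the number $m$ of holes to be least possible. The letters of $F_l$ occur
only on the holes, so they are paired among themselves, and small cancellation
forces this pairing to fill a subsurface of genus at least $m/2$. Now kill
$F_l$. The subsurface maps trivially, so its handles can be removed, and the
holes can be joined by $m/2$ tubes. Thus $\cl(\Gamma)\le h$.

The proof in \cite{CW}, \S~3 is instead an induction on the size of a
counterexample. At each stage the surface is compressed to a fatgraph, a bound
for $\scl$ in terms of word length is used to find a partial match between
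images of generators, the match is slid to a perfect one, and a rectangle is
cut out to produce a new chain. This is done first when the images of the
generators do not cancel against each other, and then for fatgraphs with
``tags'' that record the cancellation. Trading handles replaces the induction
and the word length bound by one surgery, during which $\Gamma$ stays fixed.
Since $\varphi(\Gamma)$ is never reduced, there is no need for fatgraph
representatives, sliding or tags.

From \cite{CW} we keep the plan of passing through a small cancellation
condition, and in essence the probability estimate of \S~\ref{sec:random}. Our
mirror arcs correspond to their partial matches. Canceling mirror images and
counting Euler characteristic are the classical tools of small cancellation
theory (\cite{LS}, Ch.~V), and the pairing of letters by arcs is as in Culler
\cite{Culler}. Surface diagrams over relators like $\varphi(x)x^{-1}$, and a
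graph like our $\Lambda$ below, are used by Cummins--Ivanov \cite{CI} to
construct embeddings that preserve the solvability of quadratic equations of
bounded length. Their small cancellation constant depends on that bound;
trading handles is what lets one constant serve for every genus here.

\section{Small cancellation homomorphisms are isometric}

In this section $\varphi:F_k\to F_l$ is a fixed homomorphism. The symbols $x,y$
range over the $2k$ generators of $F_k$ and their inverses, and each
$\varphi(x)$ is written as a reduced word.

\subsection{Chains and surfaces}\label{sub:surfaces}

A {\em chain} in a group $G$ is a formal sum $\Gamma=g_1+\cdots+g_r$ with
$g_1\cdots g_r\in G'$. One defines $\cl(\Gamma)$ as the least commutator length
of a product of conjugates of $g_1,\dots,g_r$, and sets
\begin{equation}\label{eq:scl}
\scl(\Gamma)=\lim_{p\to\infty}\cl(g_1^p+\cdots+g_r^p)/p.
\end{equation}
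The space $B_1^H(G)$ consists of the finite real combinations $\sum t_ig_i$ that
vanish in $H_1(G;\R)$, modulo conjugacy and the relations $g^p=pg$ for $p\in\Z$.
The function \eqref{eq:scl} extends to a pseudo-norm on this space
(\cite{scl}, \S~2.6).

All surfaces are compact and oriented, and the genus of a disconnected surface
is the sum of the genera of its components. Let $X$ be a connected complex with
fundamental group $G$. By the standard presentation of the fundamental group of
a surface, $\cl(\Gamma)$ is the least genus of a {\em connected} surface mapping
to $X$ with $r$ boundary components, representing the conjugacy classes of
$g_1,\dots,g_r$.

\subsection{The small cancellation condition}

\begin{definition}
A nonempty word $s$ is a {\em piece} if it occurs in two different places among
the words $\varphi(x)$; that is, if $\varphi(x)=usv$ and $\varphi(y)=u'sv'$
letter for letter, with $(x,u)\ne(y,u')$. We say that $\varphi$ satisfies
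{\em condition (P)} if no $\varphi(x)$ is empty or a concatenation of fewer than
$16$ pieces.
\end{definition}

This is the classical condition $C(16)$, for linear rather than cyclic words.
It allows cancellation in the products $\varphi(x)\varphi(y)$.

\begin{proposition}\label{prop:isometry}
If $\varphi$ satisfies condition (P), then $\cl(\varphi(\Gamma))=\cl(\Gamma)$
for every chain $\Gamma$ in $F_k$, and $\varphi$ is isometric.
\end{proposition}

For the rest of the section, assume (P), fix a chain $\Gamma=g_1+\cdots+g_r$ in
$F_k$, and put $h=\cl(\varphi(\Gamma))$.

\subsection{Surfaces with holes}

Let $X$ and $Y$ be the roses for $F_k$ and $F_l$. A path in $X\vee Y$
{\em reads} a word if it crosses the corresponding edges in order, possibly
pausing at the basepoint.

\begin{definition}
A {\em surface with holes} is a map $f:S\to X\vee Y$ from a connected surface,
such that $r$ components of $\partial S$ map into $X$ and represent
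$g_1,\dots,g_r$, and every other component reads $\varphi(x)x^{-1}$ for some
$x$. Such a component is a {\em hole of type $x$}, and the interval in it that
reads $\varphi(x)$ is its {\em long side}.
\end{definition}

\begin{lemma}\label{lem:exists}
There is a surface with holes of genus $h$.
\end{lemma}
\begin{proof}
Take a connected surface of genus $h$ in $Y$ bounding $\varphi(\Gamma)$. After a
homotopy, its boundary reads the words obtained from the $g_i$ by substituting
$\varphi(x)$ for each letter $x$, without reducing, and pauses between these
blocks. Attach an untwisted band with one end just before and one end just after
a block $\varphi(x)$, and map it along $x$. This splits a boundary component in
two and leaves the genus unchanged. One new component is a hole of type $x$, and
the other reads $x$ in place of the block. Do this for every block.
\end{proof}

Among the surfaces with holes of genus $h$, choose $f:S\to X\vee Y$ with the
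least number $m$ of holes. By a homotopy rel boundary, make $f$ transverse to
the midpoints of the edges of $Y$. The preimage of these midpoints is a disjoint
union of circles, which we ignore, and proper {\em arcs}. The arcs have one
endpoint in each letter of each long side, and no other endpoints. Since $S$ is
oriented, the two letters joined by an arc are inverse to each other.

A {\em mirror arc} is an arc that joins, for some $x$ and $j$, the $j$th letter
of $\varphi(x)$ on a hole of type $x$ to the $j$th letter from the end of
$\varphi(x^{-1})$ on a hole of type $x^{-1}$.

\begin{lemma}\label{lem:mirror}
There are no mirror arcs.
\end{lemma}
\begin{proof}
A mirror arc joins two distinct holes. Based at its endpoints, these holes map
to mutually inverse loops, and $f$ is constant on the arc. Cutting along the arc
therefore merges the two holes into one boundary component with null-homotopic
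image. Capping it with a disk gives a connected surface of genus $h$ with $m-2$
holes, contrary to the choice of $S$.
\end{proof}

Let $\Lambda\subset S$ be the union of the arcs and the long sides, and let $N$
be a regular neighborhood of $\Lambda$ in $S$. Thus $N$ consists of a disk for
each hole and a band for each arc. Note that $f(\Lambda)\subset Y$.

\begin{lemma}\label{lem:genus}
The genus of $N$ is at least $m/2$.
\end{lemma}
\begin{proof}
Cap off the boundary of $N$ abstractly with disks, to get a closed surface
$\Sigma$ of the same genus. Shrinking each long side to a point makes $\Lambda$
the $1$-skeleton of a cell structure on $\Sigma$ with $m$ vertices. The ends of
the edges around a vertex spell a word $\varphi(x)$; {\em mark} the corner
between its last letter and its first. At most $m$ faces have a marked corner.
No unmarked face is a monogon, because the words $\varphi(x)$ are reduced.

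Collapse every unmarked bigon to an edge (the marks prevent a string of such
bigons from closing up). Let $E$ and $D$ be the numbers of edges and faces that
remain. All but at most $m$ faces have three or more sides, so
$$2E\ge 3D-2m.$$
Each edge now stands for a family of parallel arcs, joining a subword $s$ of
some $\varphi(x)$ to a subword $s^{-1}$ of some $\varphi(y)$. Inverting the
latter gives an occurrence of $s$ in $\varphi(y^{-1})$, which differs from the
first occurrence by Lemma~\ref{lem:mirror}. So $s$ is a piece. The edges at a
vertex thus divide its word into pieces, and (P) gives $2E\ge 16m$. Hence
$$\chi(\Sigma)=m-E+D\le\frac{5m-E}{3}\le -m,$$
and the genus of $\Sigma$ is at least $-\chi(\Sigma)/2\ge m/2$.
\end{proof}

It remains to trade these handles for the holes.

\begin{proof}[Proof of Proposition~\ref{prop:isometry}]
Let $\rho:X\vee Y\to X$ collapse $Y$ to the basepoint, and consider
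$\rho f:S\to X$. A hole of type $x$ now reads $x^{-1}$. Both $\partial S$ and
$\Gamma$ are null-homologous in $X$, so there are as many holes of type $x$ as
of type $x^{-1}$. In particular, $m$ is even.

By Lemma~\ref{lem:genus} there are $m/2$ disjoint one-holed tori in the interior
of $N$. Since $\rho f$ is constant on $\Lambda$, every loop in $N$ has
null-homotopic image. We may therefore replace each of these tori by a disk,
obtaining a connected surface in $X$ of genus $h-m/2$. Now join the holes in
pairs of opposite type by $m/2$ annuli. The result has genus $h$ and boundary
$\Gamma$, so $\cl(\Gamma)\le h=\cl(\varphi(\Gamma))$. The reverse inequality
holds for any homomorphism.

By \eqref{eq:scl}, $\varphi$ also preserves $\scl$ of chains. Every rational
element of $B_1^H(F_k)$ is a multiple of a chain, since $-g=g^{-1}$ there.
Finally, for fixed $g_1,\dots,g_r$ the null-homologous combinations
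$\sum t_ig_i$ form a rational subspace of $\R^r$. The pseudo-norms $\scl$ and
$\scl\circ\varphi$ agree at its rational points, and so everywhere by
continuity.
\end{proof}

\section{Random homomorphisms have small cancellation}\label{sec:random}

\begin{theorem}[Random Isometry Theorem]\label{thm:random}
Let $1<C<(2l-1)^{1/30}$. With probability $1-O(C^{-n})$, a random homomorphism
$\varphi:F_k\to F_l$ of length $n$ is isometric, and preserves the commutator
length of every chain.
\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:isometry}, we need only bound the probability
that (P) fails. Put $q=2l-1$ and $t=\lceil n/30\rceil$, and let $u_1,\dots,u_k$
be the images of the generators. Balls in $F_l$ grow by a factor of at least $q$
at each step, so the probability that some $u_i$ has length at most $n/2$ is at
most $kq^{-n/2}$. Condition on the lengths of the $u_i$, and suppose they all
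exceed $n/2$. If (P) fails, some piece is longer than $n/30$, and its first $t$
letters also form a piece.

Call a run of $t$ consecutive positions in one of the $u_i$ a {\em window}.
There are at most $kn$ windows. A piece of length $t$ gives either two distinct
windows that spell the same word, or two windows that spell inverse words. In
the second case the windows are disjoint, since otherwise their overlap would
spell a nonempty reduced word equal to its own inverse.

Reveal the letters of $u_1,\dots,u_k$ in order. Given the previous letters, the
next one takes any specified value with probability at most $1/q$. For a fixed
pair of windows, either of the two coincidences specifies each letter of the
later window in terms of a letter revealed before it, and so has probability at
most $q^{-t}$. Summing over pairs of windows and the two cases, we find that (P)
fails with probability at most
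$$kq^{-n/2}+k^2n^2q^{-n/30},$$
which is $O(C^{-n})$.
\end{proof}

\end{document}
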